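\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Con}[Theorem]{Conjecture}
\newtheorem{Q}[Theorem]{Question}

\begin{document}
\title{A short proof that trees can be recognized\\ from incomplete decks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cards of a graph are its unlabeled vertex-deleted subgraphs, counted with multiplicity. Zwaneveld [Journal of Graph Theory, 2025] proved that for $n\geq 5000$, any $\lfloor\frac n2\rfloor+2$ cards of a graph on $n$ vertices decide whether it is a tree. This confirmed a conjecture of Bowler, Brown and Fenner for large $n$. We give a short, self-contained proof, which works for all $n\geq 1300$. It replaces the colorings and longest-path estimates of the original argument by counting the vertices in the pieces that remain when a vertex or an edge is deleted.
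\end{abstract}

\section{Introduction}
All graphs in this article are finite and simple. Deleting a vertex $v$ from a graph $G$ and forgetting the labels gives the \textit{card} $G-v$. The cards of all vertices form a multiset, the \textit{deck} of $G$. Two graphs have $m$ \textit{common cards} if their decks share a submultiset of size $m$. Interest in decks goes back to the following problem.

\begin{Con}[Kelly \cite{Kelly}, Ulam \cite{Ulam}]
Two graphs on three or more vertices with the same deck are isomorphic.
\end{Con}

Kelly \cite{Kelly} proved this for trees. One can also ask how much is revealed by a part of the deck that is chosen by an adversary. Ivanov \cite{Ivanov} recently constructed non-isomorphic graphs that share an arbitrarily large fraction of their cards. Particular properties, however, can be read off from far fewer cards. Connectedness is the standard example.

\begin{Theorem}[Myrvold \cite{Myrvold}; see also \cite{BBFM}]\label{thm:connected}
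A connected graph and a disconnected graph, each on $n$ vertices, have no more than $\lfloor\frac n2\rfloor+1$ common cards.
\end{Theorem}

Infinitely many of the pairs that attain this bound contain a tree, so $\lfloor\frac n2\rfloor+1$ cards are not always enough to recognize a tree. Bowler, Brown and Fenner expected one more card to suffice.

\begin{Con}[Bowler, Brown and Fenner \cite{BBF}]\label{con:BBF}
If $n\geq44$, then any $\lfloor\frac n2\rfloor+2$ cards of an $n$-vertex graph decide whether it is a tree.
\end{Con}

The difficulty is to tell a tree from a connected graph with one long cycle. Brown \cite{Brown}, and later Brown and Fenner \cite{BF}, treated the case in which the tree is a caterpillar and the other graph is a cycle with pendant leaves. They showed that for large $n$ such a pair has at most $\frac25(n+1)$ common cards. Zwaneveld \cite{Zwaneveld} then proved Conjecture~\ref{con:BBF} for all $n\geq5000$. To our knowledge, hers is the only earlier proof. We give a simpler one, which also lowers the threshold.

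\begin{restatable}{Theorem}{maintrees}\label{thm:main}
If $n\geq1300$, then any $\lfloor\frac n2\rfloor+2$ cards of an $n$-vertex graph decide whether it is a tree.
\end{restatable}

Section~\ref{sec:overview} outlines the argument and says which ideas come from \cite{Zwaneveld}. The proof is in Section~\ref{sec:proof}. As in \cite{Zwaneveld}, disconnected graphs are excluded by Theorem~\ref{thm:connected}, and we use no other earlier result. For completeness, the appendix proves the easy case of that theorem that we need.

\section{Proof overview}\label{sec:overview}
Suppose that a tree $T$ and a non-tree $G$ have $m=\lfloor\frac n2\rfloor+2$ common cards. Then $G$ is a cycle with a tree hanging from each vertex, and each common card arises by deleting a vertex $w$ of the cycle. The weight of a cycle vertex is the number of vertices in its hanging tree. Let $K$ be the largest weight, and call a cycle vertex heavy if its weight is at least $\min\{K,19\}$. We bound the number $h$ of heavy vertices in two ways.

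First, heavy vertices are rare. If $K\geq19$, there is room for at most $m/18$ of them. If $K\leq 18$, a count of the edges of $T$ shows that there are at most $37$.

Second, heavy vertices are frequent. We use one common card to copy a vertex $u$ of weight $K$ into $T$. On almost every common card, $u$ reappears as a heavy vertex $x$ of $G$. The sizes of the components of $T-u$ then prescribe the total weight between $x$ and the deleted vertex $w$, and leave only $16$ possibilities for $w$. This gives $m\leq17h+18$, which contradicts the first bound.

We take three ideas from Zwaneveld \cite{Zwaneveld}: the reduction to a single cycle, the observation that at most three vertices of maximum weight give common cards, and the principle that such vertices change position on the cards of $G$ but hardly move on those of $T$. She measures position by path length. To do so, she first bounds the longest path of $T$, the length of the cycle and the heights of the hanging trees, using a count of leaves and two colorings of the cycle. Measuring position by weight, and capping the threshold for heaviness at a constant, makes all of these steps unnecessary.

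\section{Proof of main theorem}\label{sec:proof}
We write $|X|$ for the number of vertices of a graph $X$. Let $n\geq1300$ and $m=\lfloor\frac n2\rfloor+2$, so that $m\geq652$ and $n\leq2m-3$. Suppose for a contradiction that a tree $T$ and a non-tree $G$, both on $n$ vertices, have $m$ common cards. This means that there are a set $W$ of $m$ vertices of $G$ and distinct vertices $v_w$ of $T$ such that $G-w\cong T-v_w$ for all $w\in W$.

\subsection{First observations}

\begin{Lemma}\label{lem:cycle}
The graph $G$ is connected and has a unique cycle $Z$. This cycle contains $W$.
\end{Lemma}
\begin{proof}
By Theorem~\ref{thm:connected}, $G$ is connected, so it has a cycle $Z$. Cards of $T$ are forests, so every cycle of $G$ contains $W$. A second cycle would therefore meet $Z$ at least twice, and would contain a path $R$ that has distinct ends on $Z$ but no edge or inner vertex on $Z$. The three cycles of $Z\cup R$ share only the ends of $R$, which contradicts $|W|>2$.
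\end{proof}

Put $L=|Z|$. Since $L\geq m$, we have $n\leq2L-3$, and hence
\begin{equation}\label{eq:half}
n-L+1<\tfrac n2<L-1.
\end{equation}
For $x\in Z$, the \textit{branch} $B_x$ is the component of $G-E(Z)$ that contains $x$, and the \textit{weight} of $x$ is $b(x)=|B_x|\geq 1$. The branches partition the vertices of $G$, so
\begin{equation}\label{eq:excess}
\sum_{x\in Z}\bigl(b(x)-1\bigr)=n-L\leq m-3.
\end{equation}
For $w\in W$, let $G_w$ be the tree obtained from $G$ by deleting all vertices of $B_w$.

\begin{Lemma}\label{lem:edges}
There are distinct edges $e_w$ of $T$, one for each $w\in W$, such that the smaller component $D_w$ of $T-e_w$ has $b(w)$ vertices and $T-D_w\cong G_w$.
\end{Lemma}
\begin{proof}
As $G_w$ is a component of $G-w$, some component of $T-v_w$ is isomorphic to $G_w$. Let $e_w$ be the edge that joins it to $v_w$. Since $G_w$ contains the path $Z-w$, it has more than $\frac n2$ vertices by \eqref{eq:half}. So the other component $D_w$ of $T-e_w$ is the smaller one, and it has $b(w)$ vertices. The edge $e_w$ determines $v_w$ as its end in $D_w$, so the edges are distinct.
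\end{proof}

Let $K$ be the largest weight and let $t=\min\{K,19\}$. We call a vertex of $Z$ \textit{heavy} if its weight is at least $t$, and we write $h$ for the number of heavy vertices.

Fix a vertex $u\in Z$ of weight $K$. Since $m>77\geq4t+1$, we can also fix a vertex $w_0\in W$ at distance more than $2t$ from $u$. From now on we identify $T-D_{w_0}$ with $G_{w_0}$. Thus $T$ consists of the path $P=Z-w_0$, the branches $B_x$ with $x\in P$, and the tree $D_{w_0}$, which is attached by a single edge. Exactly $n-L+1$ vertices and $n-L+1$ edges of $T$ lie outside $P$.

\subsection{Bounding the number of heavy vertices}

\begin{Lemma}\label{lem:few}
We have $h\leq\frac{m-3}{18}$ or $h\leq37$.
\end{Lemma}
\begin{proof}
If $K\geq19$, then $18h\leq m-3$ by \eqref{eq:excess}. So let $K\leq18$. The heavy vertices are now those of weight $K$. We sort the vertices $w\in W$ by whether $e_w$ is an edge of $P$.

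If $e_w$ is an edge of $P$, then $D_w$ contains an end of $P$. As $e$ runs over the edges of $P$, the components of $T-e$ that contain a given end are strictly nested. Hence each weight occurs at most twice among these $w$. So there are at most $2K$ of them, and at most two of them are heavy.

For at most $n-L+1$ vertices $w$, the edge $e_w$ is not an edge of $P$. In this case $D_w$ is disjoint from $P$, because $|P|>\frac n2$. Every component of $T-V(P)$ has fewer than $K$ vertices, except possibly the one containing $D_{w_0}$, which has fewer than $2K$. So if $w$ is heavy, then $D_w$ lies in this last component. With $T$ rooted at $u$, the tree $D_w$ consists of $v_w$ and its descendants, and two different subtrees of this form with $K$ vertices each are disjoint. Hence at most one of these $w$ is heavy.

Altogether $m\leq 2K+n-L+1$. Moreover, $W$ contains at most three heavy vertices, so $m\leq L-h+3$. Adding these two inequalities gives
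\[
h\leq 2K+4+n-2m\leq2K+1\leq37. \qedhere
\]
\end{proof}

\subsection{Locating the deleted vertex}
Let $Y_1$ and $Y_2$ be the two components of $T-u$ that meet $P$. By the choice of $w_0$, each has at least $2t$ vertices. Fix a subtree $S$ of $B_u$ that contains $u$ and has exactly $t$ vertices (see Figure~\ref{fig:main}). We call $w\in W$ \textit{ordinary} if $w$ is not heavy and $e_w$ is not an edge of $S$.

Let $w$ be ordinary. Then $S$ lies in one component of $T-e_w$, and $|D_w|<t$, so $S$ is disjoint from $D_w$. Choose an isomorphism $\varphi_w\colon T-D_w\to G_w$ and put $x_w=\varphi_w(u)$. For a component $Q$ of $T-u$, write $Q'=\varphi_w(Q-D_w)$. The nonempty graphs $Q'$ are the components of $G_w-x_w$. Since $D_w$ lies within a single component of $T-u$, we have
\begin{equation}\label{eq:sizes}
|Q|=|Q'|\quad\text{or}\quad |Q|=|Q'|+b(w).
\end{equation}

A vertex $x\in Z-w$ has two \textit{sides} in $G_w$, one for each direction around $Z$. A side consists of the branches $B_z$ with $z$ strictly between $x$ and $w$ in that direction. Each nonempty side is a component of $G_w-x$, and deleting both sides from $G_w$ leaves $B_x$.

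\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill,inner sep=1.4pt}]
\draw[thick] (-3,0) -- (3,0);
\fill[gray!35] (0,0) -- (-0.45,0.9) -- (0.45,0.9) -- cycle;
\draw (0,0) -- (-0.8,1.6) -- (0.8,1.6) -- cycle;
\node at (0,0.62) {$S$};
\node at (0,1.25) {$B_u$};
\node[dot,label=below:{$u$}] at (0,0) {};
\node at (-1.7,-0.4) {$Y_1$};
\node at (1.7,-0.4) {$Y_2$};
\draw[dashed] (2,0) -- (2,0.55);
\node at (2.4,0.25) {$e_w$};
\draw[dashed] (2,0.55) -- (1.65,1.1) -- (2.35,1.1) -- cycle;
\node at (2,1.4) {$D_w$};
\begin{scope}[shift={(7,0)}]
\draw[thick] (-70:1.1) arc (-70:250:1.1);
\draw[dashed] (250:1.1) arc (250:290:1.1);
\draw (0,1.1) -- (-0.6,2.1) -- (0.6,2.1) -- cycle;
\node at (0,1.8) {$B_x$};
\node[dot,label=below:{$x$}] at (0,1.1) {};
\node[dot,label=below:{$w$}] at (0,-1.1) {};
\node at (-1.7,0) {side};
\node at (1.7,0) {side};
\end{scope}
\end{tikzpicture}
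\caption{The tree $T$ (left) and the graph $G$ (right), with most branches omitted. The isomorphism $\varphi_w$ sends $u$ to a heavy vertex $x$, and the size of a side of $x$ locates $w$.}\label{fig:main}
\end{figure}

\begin{Lemma}\label{lem:heavy}
If $w$ is ordinary, then $x_w$ is a heavy vertex of $Z$.
\end{Lemma}
\begin{proof}
Write $x=x_w$, and suppose that $x\in B_z-z$ for some $z\in Z$. Then one component $Q'$ of $G_w-x$ contains every vertex of $G_w$ outside $B_z-z$. In particular, $Q'$ has at least $L-1$ vertices and misses fewer than $K$ vertices of $G_w$. By \eqref{eq:half}, $Q$ is too large to avoid $P$, so we may assume that $Q=Y_1$. But then $Q'$ misses the image of $(B_u\cup Y_2)-D_w$, which has at least $K+2t-b(w)>K$ vertices. This contradiction shows that $x\in Z$.

The components $Y_1'$ and $Y_2'$ of $G_w-x$ each have at least $2t-b(w)>t$ vertices. If one of them is not a side of $x$, then it lies in $B_x$. If both are sides, then $\varphi_w(S)$ lies in $B_x$. In either case $b(x)\geq t$.
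\end{proof}

\begin{Lemma}\label{lem:sixteen}
For each $x\in Z$, at most $16$ ordinary vertices $w$ satisfy $x_w=x$.
\end{Lemma}
\begin{proof}
Suppose that $x_w=x$. The two sides of $x$ together contain $L-2\geq\frac{n-1}2$ vertices of $Z$, so one of them has at least $\frac{n-1}4$ vertices. This side equals $Q'$ for a component $Q$ of $T-u$ with $|Q|\geq\frac{n-1}4$, and $T-u$ has at most four such components.

List the vertices of $Z-x$ as $z_1,z_2,\dots$, starting next to $x$ in the direction of this side, and let $w=z_j$. By \eqref{eq:sizes},
\[
|Q|=b(z_1)+\dots+b(z_{j-1})\quad\text{or}\quad |Q|=b(z_1)+\dots+b(z_j).
\]
These partial sums are strictly increasing, so $Q$ and the direction leave at most two values for $j$. Hence there are at most $4\cdot2\cdot2=16$ possibilities for $w$.
\end{proof}

\subsection{Proof of the main theorem}

\maintrees*
\begin{proof}
If the statement fails, then there are graphs $T$ and $G$ as above. At most $h+(t-1)\leq h+18$ vertices of $W$ are not ordinary. By Lemmas~\ref{lem:heavy} and~\ref{lem:sixteen}, at most $16h$ are ordinary. Therefore
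\[
m\leq17h+18.
\]
Now apply Lemma~\ref{lem:few}. If $h\leq\frac{m-3}{18}$, then $m\leq273$. If $h\leq37$, then $m\leq647$. Both contradict $m\geq652$.
\end{proof}

\section{Discussion}
We chose the constants to keep the proof short and did not optimize them. The argument does not settle Conjecture~\ref{con:BBF} for $44\leq n<1300$.

Bowler, Brown and Fenner \cite{BBF} also conjectured that, for $n\geq44$, a tree and a \textit{connected} non-tree have at most $\frac25(n+1)$ common cards. Our proof does not give this, because both \eqref{eq:half} and Lemma~\ref{lem:few} rely on having more than $\frac n2$ common cards. In their extremal examples the weights around the cycle essentially repeat the pattern $3,1,1$, so there are about two common cards for each heavy vertex. This leads to the following question.

\begin{Q}
Can a sharper form of Lemma~\ref{lem:sixteen} be used to show that a tree and a connected non-tree on $n$ vertices have at most $\frac{2n}5+O(1)$ common cards?
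\end{Q}

\appendix
\section{Deferred proof}
We used Theorem~\ref{thm:connected} only for a tree $T$ and a disconnected graph $G$. This case follows from a known count of the cards that have a component of a given size, which appears for instance in the appendix of \cite{Zwaneveld}.

\begin{proof}[Proof of Theorem~\ref{thm:connected} for a tree]
Let $q\leq\frac n2$ be the number of vertices in a smallest component of $G$. Let $k$ be the number of vertices $v$ for which $T-v$ has a component $C_v$ with $q$ vertices.

If $q=\frac n2$, then every card of $G$ has a component with $q$ vertices. At most one edge splits $T$ into equal halves, so there are at most $k\leq2$ common cards.

Now let $q<\frac n2$. At most $q$ cards of $G$ lack a component with $q$ vertices, so there are at most $q+k$ common cards. Root $T$ at a centroid, that is, a vertex whose deletion leaves no component with more than $\frac n2$ vertices. Then each $C_v$ avoids the root, so it consists of a child of $v$ and the descendants of that child. These $k$ subtrees are distinct and of equal size, so they are disjoint. None of them contains one of the $k$ vertices $v$, as each such vertex has at least $q$ proper descendants. Hence $k(q+1)\leq n$. If $q=\frac{n-1}2$, then $k\leq1$ and $q+k\leq\lfloor\frac n2\rfloor+1$. Otherwise $1\leq q\leq\frac n2-1$, and
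\[
q+k\leq q+\frac n{q+1}=\frac n2+1-\frac{(q-1)(\frac n2-q-1)}{q+1}\leq\frac n2+1. \qedhere
\]
\end{proof}

\end{document}
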